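\documentclass{article}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\groups}{\mathcal{G}}
\newcommand{\FPR}{\mathrm{FPR}}
\newcommand{\FNR}{\mathrm{FNR}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Fairness with Endogenous Behavior: A Proof by Copying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of making a classifier fair depends on how people respond to it. Jung,
Kannan, Lee, Pai, Roth and Vohra showed that when agents choose whether to commit
crimes, and the evidence depends only on that choice, the crime-minimizing policy
equalizes disincentives, false positive rates and false negative rates across groups.
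Their proof solves for the optimal policy. We give a three-sentence proof that does
not: take the rule of the group with the largest disincentive and apply it to everyone.
The argument needs no densities, no likelihood ratios and no decomposition of the
objective.
\end{abstract}

\section{Introduction}

A classifier used in court, in hiring or in lending can be asked to make each kind of
error equally often in every demographic group, a requirement known as
\emph{equalized odds} \citep{HPS16}. When base rates differ, this requirement generally
conflicts with calibration and predictive parity \citep{KMR17,Chou17}, and it is costly
to a decision maker who takes behavior as fixed \citep{CPFGH17}. \citet{Jung20} found
that the cost can vanish when behavior responds to the classifier. In their model, an
adjudicator who cares only about minimizing crime ends up equalizing odds.

How much must one know about the optimal policy to see this? The original proof
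computes the policy in full, and then observes that the formula does not mention the
group. In this paper we show that the computation can be dropped. If two groups face
different rules, then one of the rules deters at least as well as the other, and the
adjudicator may as well use it for both.

\subsection{Overview of Model and Results}

\subsubsection*{The Baseline Model}
An adjudicator commits to a conviction rule for each group. Agents then decide whether
to offend, and each produces a noisy signal of that decision. Groups differ in their
payoffs, but not in how conduct generates evidence. The main result of
\citet[Theorem 3.1]{Jung20} is that the crime-minimizing policy equalizes three
quantities: the disincentive to offend, the false positive rate and the false negative
rate. Their proof is already short. It has five ingredients:
\begin{enumerate}
\item the objective splits into a separate problem for each group;
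\item crime in a group is non-increasing in its disincentive;
\item the disincentive is an integral against the difference of two signal densities;
\item this integral is maximized pointwise by a likelihood ratio test;
\item groups facing the same rule have the same error rates.
\end{enumerate}
Our proof (Section~\ref{sec:baseline}) keeps the second and fifth. In place of the other
three, it picks the largest of finitely many numbers. It adds no assumption to the model
and invokes no outside result.

The original theorem speaks of \emph{the} optimal policy, although there may be several.
We prove that some optimal policy always equalizes all three quantities, and that all
optimal policies equalize any quantity on which they agree. A converse shows that no
more is true.

\subsubsection*{Extensions}
Since the proof never looks inside a rule, it is unchanged if the adjudicator is
restricted to an arbitrary class of rules, has a non-additive objective, or inspects
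groups at different rates (Section~\ref{sec:extensions}).

\subsection{Additional Related Work}

The likelihood ratio calculation has a history in law and economics. \citet{Lando02}
and \citet{DF06} use it to show that a preponderance of evidence standard maximizes
deterrence. \citet{SS94} and \citet{San01} study how evidence about a defendant's
character, as opposed to conduct, affects incentives. A related theme in contract theory
is that pay need not depend on variables that carry no information about the agent's
action \citep{Holm79}.

More recently, \citet{PP26a} treated general objectives and more than two actions. For
two actions they characterize optimal rules by the sign of a weighted sum of the signal
densities, which is again a pointwise maximization. \citet{PP26b} allow signals and
stakes to vary by group, and reconcile equalized odds with predictive parity.

The device we use, freezing an irrelevant variable at its most favorable value, is old.
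It appears for instance in the proof by \citet{Black64} that memoryless strategies
suffice in dynamic programming. Evaluating one group under another group's rule is also
the basis of envy-free classification \citep{Zafar17,PP23}. We claim only the use of
this device to prove the theorem of \citet{Jung20}, which we have not seen elsewhere.

\section{Preliminaries}\label{sec:model}

\subsubsection*{Baseline Model}
The model is that of \citet{Jung20}. There is a finite set $\groups$ of at least two
groups, and group $g$ has size $N_g>0$. An agent either commits a crime ($c$) or stays
innocent ($i$). The adjudicator then sees the agent's group and a signal
$s\in\mathbb{R}$. The signal has density $f^c$ or $f^i$ according to the action taken,
whatever the group. We write $\E^c$ and $\E^i$ for the corresponding expectations.

A \emph{rule} is a measurable map $b$ from signals to $[0,1]$, giving the probability
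of conviction. Its false positive rate, false negative rate and \emph{disincentive} are
\begin{equation}\label{eq:rates}
\FPR(b)=\E^i[b(s)],\qquad \FNR(b)=1-\E^c[b(s)],\qquad
\Delta(b)=\E^c[b(s)]-\E^i[b(s)].
\end{equation}
A \emph{policy} $\beta=(\beta_g)_{g\in\groups}$ assigns a rule to each group.

An agent privately knows a reward $\rho$ from crime, an outside option $\omega$ and a
cost $\kappa>0$ of conviction. Their distribution may depend on the group in any way.
Facing the rule $b$, the agent offends when
$\rho-\kappa\,\E^c[b(s)]\ge\omega-\kappa\,\E^i[b(s)]$, that is, when
$(\rho-\omega)/\kappa\ge\Delta(b)$. The crime rate of group $g$ is therefore
\[
\CR_g=H_g(\Delta(\beta_g)),\qquad\text{where}\quad
H_g(x)=\Pr\Bigl(\frac{\rho-\omega}{\kappa}\ge x \Bigm| g\Bigr).
\]
By its definition, $H_g$ is non-increasing. The adjudicator solves
\begin{equation}\label{eq:opt}\tag{OPT}
\min_{\beta}\ \sum_{g\in\groups}N_g\,H_g(\Delta(\beta_g)).
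\end{equation}

\subsection{Fairness Measures}
Let $\xi$ be one of the three measures $\Delta$, $\FPR$ and $\FNR$. A policy $\beta$
\emph{equalizes} $\xi$ if $\xi(\beta_g)$ is the same for all $g$. We say that
\eqref{eq:opt} \emph{determines} $\xi$ if any two solutions $\beta,\beta'$ have
$\xi(\beta_g)=\xi(\beta'_g)$ for every $g$. This is what is needed to speak of, say,
the false positive rates of \emph{the} optimal policy. It holds for all three measures
when the solution is unique up to signals of probability zero.

\section{Results in the Baseline Model}\label{sec:baseline}

Here is the theorem of \citet{Jung20}, with the treatment of multiple optima made
explicit.

\begin{theorem}\label{thm:main}
Let $\beta^\star$ solve \eqref{eq:opt}, and let $h$ be a group for which
$\Delta(\beta^\star_h)$ is largest. The policy that applies $\beta^\star_h$ to every
group also solves \eqref{eq:opt}, and it equalizes disincentives, false positive rates
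and false negative rates. Moreover, $\beta^\star$ itself equalizes each of these
measures that \eqref{eq:opt} determines. In particular, a unique optimal policy
equalizes all three.
\end{theorem}

\begin{proof}
The new policy equalizes the three measures, because by \eqref{eq:rates} they depend
only on the rule that a group faces. It is optimal, because it lowers no group's
disincentive and so raises no group's crime rate:
\[
H_g(\Delta(\beta^\star_h))\le H_g(\Delta(\beta^\star_g))
\qquad\text{for every } g\in\groups.
\]
Finally, if \eqref{eq:opt} determines $\xi$, then these two solutions agree on $\xi$,
which says that $\xi(\beta^\star_g)=\xi(\beta^\star_h)$ for every $g$.
\end{proof}

\begin{remark}\label{rem:exist}
The original theorem, like Theorem~\ref{thm:main}, is a statement about a given solution
of \eqref{eq:opt}. The original proof also exhibits a solution, and we record this
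by-product for completeness. Every rule satisfies
$\Delta(b)=\int(f^c-f^i)\,b\le\int\max\{f^c-f^i,0\}$, with equality for
$b^\circ=\mathbf{1}\{f^c\ge f^i\}$, so using $b^\circ$ for all groups is optimal. This
is the classical calculation, and we claim no simplification of it. The proof above
does not use it.
\end{remark}

\subsection{Discussion}

\subsubsection*{Multiple Optima}
One might hope to show that every optimal policy equalizes all three measures, whether
or not they are determined. That statement is false, even under the monotone likelihood
ratio property assumed by \citet{Jung20}.

\begin{example}
Take two groups. On the intervals $[0,1)$, $[1,2)$ and $[2,3)$, let $f^i$ take the
values $\frac12,\frac13,\frac16$, and let $f^c$ take the values
$\frac16,\frac13,\frac12$. The likelihood ratio is non-decreasing, and by
Remark~\ref{rem:exist} the largest disincentive is $\frac13$. Convicting when $s\ge1$
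attains it with $(\FPR,\FNR)=(\frac12,\frac16)$. Convicting when $s\ge2$ attains it with
$(\FPR,\FNR)=(\frac16,\frac12)$. Giving one of these rules to each group is optimal and
equalizes neither error rate. If in addition $H_2$ is constant on $[-1,1]$, then we may
switch to never convicting group $2$. The policy remains optimal and has unequal
disincentives.
\end{example}

In fact, Theorem~\ref{thm:main} covers every instance of the model in which the
statement about all optimal policies is true.

\begin{restatable}{proposition}{propconverse}\label{prop:converse}
Let $\xi\in\{\Delta,\FPR,\FNR\}$. If every solution of \eqref{eq:opt} equalizes $\xi$,
then \eqref{eq:opt} determines $\xi$.
\end{restatable}

The proof is in the appendix. There we also check that all three measures are determined
when each $H_g$ is strictly decreasing and the likelihood ratio is strictly monotone.

\section{Restricted Rules and Unequal Observation}\label{sec:extensions}

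To see that the three omitted ingredients are not at work implicitly, we pass to a
model in which they are unavailable. Let signals lie in any measurable space, with a
distribution that depends only on the agent's action. Let every group's rule be chosen
from a common class $\mathcal{R}$, such as the decision trees of a given depth, or the
rules with false positive rate at most one percent. Such a class need not contain any
likelihood ratio test.

The adjudicator also chooses inspection probabilities $\theta$ from a set
$\Theta\subseteq[0,1]^{\groups}$. Only inspected agents can be convicted, so
$\CR_g=H_g(\theta_g\Delta(\beta_g))$, and \eqref{eq:rates} now gives rates conditional
on inspection. The objective is any function $\Phi$ of the crime rates that is
non-decreasing in each of them, such as their maximum.

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
For every $(\beta,\theta)\in\mathcal{R}^{\groups}\times\Theta$ there is a group $h$ such
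that applying $\beta_h$ to every group, with $\theta$ unchanged, is feasible, equalizes
the conditional $\Delta$, $\FPR$ and $\FNR$, and does not increase $\Phi$.
\end{restatable}

No optimum needs to exist here: whatever a policy achieves, a policy with equalized
conditional odds achieves too. Taking $\Theta=\{\theta:\sum_gN_g\theta_g\le S\}$ covers
the first-best policing problem of \citet[Section 4]{Jung20}. We make no claim about
their second-best problem, in which the police choose $\theta$.

\section{Discussion and Conclusions}

Equalized odds is compatible with minimizing crime because of two features of the model:
\begin{enumerate}
\item a rule has the same error rates whichever group it is applied to, and
\item the disincentive ranks all rules, and a higher-ranked rule is weakly better for
the adjudicator in every group.
\end{enumerate}
These also mark the limits of the argument. The first fails if the quality of evidence
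varies by group. The second can fail if the adjudicator values accuracy, because the
relative importance of the two errors then depends on a group's crime rate. Positive
predictive value depends on that crime rate as well as on the rule, so copying a rule
need not equalize it.

\appendix
\section{Omitted Results and Proofs}

Nothing in this appendix is used in the proof of Theorem~\ref{thm:main}.

\propconverse*
\begin{proof}
Let $\beta$ and $\beta'$ be solutions, and fix distinct groups $g$ and $k$. Exchange the
rules that the two policies assign to $g$. The objective values of the two resulting
policies still sum to twice the minimum, so both are solutions. One of them assigns
$\beta'_g$ to $g$ and $\beta_k$ to $k$. Since both it and $\beta$ equalize $\xi$, we get
$\xi(\beta'_g)=\xi(\beta_k)=\xi(\beta_g)$.
\end{proof}

\begin{proposition}
If every $H_g$ is strictly decreasing on $[-1,1]$, then \eqref{eq:opt} determines
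$\Delta$. If in addition the set $Z=\{s:f^c(s)=f^i(s)\}$ has probability zero under both
actions, as it does when the likelihood ratio is strictly monotone, then \eqref{eq:opt}
also determines $\FPR$ and $\FNR$.
\end{proposition}

\begin{proof}
Let $\beta$ be a solution and let $b^\circ=\mathbf{1}\{f^c\ge f^i\}$. The product
$(f^c-f^i)(b^\circ-\beta_g)$ is nowhere negative, so
\[
\Delta(b^\circ)-\Delta(\beta_g)=\int|f^c-f^i|\,|b^\circ-\beta_g|\ \ge\ 0.
\]
If this were positive, replacing $\beta_g$ by $b^\circ$ would strictly reduce crime.
Hence $\Delta(\beta_g)=\Delta(b^\circ)$, and $\beta_g=b^\circ$ almost everywhere outside
$Z$. When $Z$ has probability zero, $\beta_g$ therefore has the same error rates as
$b^\circ$.
\end{proof}

\thmgeneral*
\begin{proof}
Choose $h$ to maximize $\Delta(\beta_h)$. The new policy is feasible because
$\beta_h\in\mathcal{R}$, and it equalizes the three measures by \eqref{eq:rates}. For
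every $g$ we have $\theta_g\Delta(\beta_h)\ge\theta_g\Delta(\beta_g)$, so no crime rate
increases, and neither does $\Phi$.
\end{proof}

\end{document}
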